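\documentclass[reqno]{amsart}
\usepackage{amssymb}
\let\eps\varepsilon
\let\le\leqslant
\let\ge\geqslant
\def\bR{{\mathbb R}}
\def\bP{{\mathbb P}}
\def\bE{{\mathbb E}}
\def\cN{{\mathcal N}}
\def\cD{{\mathcal D}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{deff}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Mixing under nonsingular kicks]
{Mixing for randomly kicked fluid equations:\\ Noise without independence or smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-dimensional Navier--Stokes equations with independent identically distributed random kicks are considered. The known uniqueness theorems for the stationary measure require a kick to have independent Fourier components with regular densities, or at least regular conditional densities. It is shown that no such structure is needed. Let the law of a kick have a finite second moment, contain the origin in its support, and not be carried by a Gauss null set. Then, for every viscosity, there is a unique stationary measure and it attracts all solutions. The convergence is exponential if the kicks have Gaussian tails. The same holds for laws that are not singular with respect to some nondegenerate log-concave measure, and there is a version for degenerate forces. An example shows that, for general nonlinear maps, smoothness of the finite-dimensional coordinate projections of the noise is not enough.
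\end{abstract}

\section{Introduction}

The subject of this paper is the following question: which probability distributions of random kicks make a two-dimensional viscous fluid ergodic? For a dissipative system in $\bR^n$ there is a classical sufficient condition. The law of a kick should contain the origin in its support and have a nonzero absolutely continuous part (cf.\ \cite{MT}). Nothing is asked of the density, or of the remaining part of the law.

For the Navier--Stokes equations the known conditions are much more restrictive. In the works of Kuksin and Shirikyan \cite{KS1,KS2}, Kuksin, Piatnitski and Shirikyan \cite{KPS}, and Masmoudi and Young \cite{MY}, the low Fourier modes of a kick are independent of the other modes and have densities that are Lipschitz or of bounded variation. Unbounded kicks with independent coefficients are treated in \cite{BKL,Sh1,JNPS}; see also the book \cite{KS3}. The later theory of bounded forces, including degenerate and localized ones \cite{Sh2,KNS1,KNS2,KZ}, keeps this hypothesis under the name of decomposability. The theory of stationary noises in \cite{KS4} still asks for Lipschitz conditional densities along finite-dimensional subspaces. To our knowledge, it has remained open whether these assumptions can be removed. This is so even for independent coefficients whose densities are merely integrable.

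Our starting point is the paper of Duan and Fursikov \cite{DF} on stabilization of the Oseen equations. Their noise is a linear image of a Gauss measure truncated to a ball, so its coordinates are dependent. Their idea is to examine such a law only through its translates in finitely many directions, leaving the other directions to the dissipation. Using convexity, they show that a finite-dimensional projection of the law is Lipschitz in variation under translations. This serves for their linear system. We shall see in Section \ref{s7} that it does not serve for nonlinear ones.

Our goal is to obtain the infinite-dimensional counterpart of the classical condition. We prove uniqueness of the stationary measure and mixing whenever the law of a kick is not carried by a Gauss null set, under the usual hypotheses on moments and support. In $\bR^n$ the Gauss null sets are exactly the Lebesgue null sets. We also cover all nondegenerate log-concave laws, although such a law may be singular to every one of its nontrivial translates \cite[Theorem 4.1]{X}.

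To this end we keep the idea of \cite{DF}, but change the way a translate is measured. If translates are compared in variation, a failed coupling separates two trajectories completely. The probabilities of failure must then be summable, and this is why regular densities are needed. We compare the whole law with its translate by testing against $\alpha$-H\"older functions. Translation by $v$ then never costs more than $|v|^\alpha$, and for the nonsingular part of the law it costs $o(|v|^\alpha)$ along each direction. If that part has mass $p$ and the dynamics has Lipschitz constant $L$, one step multiplies distances by about $(1-p)L^\alpha$. This is less than one when $\alpha$ is small.

Some ingredients are borrowed. Small powers of the distance are a standard device for random maps that contract on average \cite{DFr}; for a recent use of logarithmic contraction in fluid equations see \cite{LLL}. The passage from local contraction to mixing follows \cite[Section 3.1]{KS3} and the weak Harris theorem of Hairer, Mattingly and Scheutzow \cite{HMS}. Compensating a compact derivative by finitely many directions of the noise is an idea of \cite{KNS1}. Our lemma on log-concave measures is akin to the closability theorems of \cite{ASZ,X}.

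Section \ref{s2} recalls the facts we need about the equations. Section \ref{s3} states the results and an abstract ergodic theorem, which is proved in Section \ref{s4}. Translates of measures are studied in Section \ref{s5}, and in Section \ref{s6} we check the assumptions of the ergodic theorem. Section \ref{s7} contains the example.

\section{Preliminaries on the kicked equations}\label{s2}

\subsection{Formulation of the problem}

Let $\Omega\subset\bR^2$ be a bounded domain with smooth boundary, and let $\nu,\tau>0$ be arbitrary. Consider
\begin{equation}\label{NS}
\partial_tu-\nu\Delta u+(u,\nabla)u+\nabla\pi=\sum_{k\ge1}\eta_k\,\delta(t-k\tau),
\quad \operatorname{div}u=0,\quad u|_{\partial\Omega}=0 .
\end{equation}
Let $H$ be the closure in $L_2(\Omega)^2$ of the smooth solenoidal fields with compact support. Its norm is denoted by $|\cdot|$, and $B_R=\{|u|\le R\}$. Let $\{e_j\}$ be the orthonormal basis of Stokes eigenfunctions and $\Pi_N$ the orthogonal projection onto the span of $e_1,\dots,e_N$.

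The kicks $\eta_k$ are i.i.d.\ random elements of $H$ with law $\ell$. If $S:H\to H$ is the time-$\tau$ map of the unforced equations, the velocity fields just after the kicks form the random dynamical system (RDS)
\begin{equation}\label{RDS}
u_k=S(u_{k-1})+\eta_k,\qquad u_0=u.
\end{equation}
We write $P_k(u,\cdot)$ for the law of $u_k$. A probability measure $\mu$ is stationary if $\int P_1(u,\cdot)\,\mu(du)=\mu$.

\subsection{Properties of the resolving operator}

There are $q\in(0,1)$, $C_0>0$ and numbers $\gamma_N(R)$, tending to zero as $N\to\infty$ for each $R$, such that
\begin{align}
|S(u)|&\le q|u|,\label{S1}\\
|S(u)-S(v)|&\le e^{C_0(1+|u|^2)}|u-v|,\label{S2}\\
|(I-\Pi_N)(S(u)-S(v))|&\le\gamma_N(R)|u-v|\quad\text{for }u,v\in B_R.\label{S3}
\end{align}
These estimates are standard \cite[Chapters 2 and 3]{KS3}. The first is the energy inequality. For the second, the difference $w$ of two solutions satisfies $\frac d{dt}|w|^2\le C\nu^{-1}|\nabla u(t)|^2|w|^2$, while $2\nu\int_0^\tau|\nabla u(t)|^2dt\le|u(0)|^2$. The third holds because $S$ is Lipschitz from $B_R$ to $H^1(\Omega)^2$.

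Nothing else about \eqref{NS} will be used. Theorems \ref{main} and \ref{finite} below hold for every map $S$ of a separable Hilbert space satisfying \eqref{S1}--\eqref{S3}.

\subsection{Distances between measures}

The variation norm of a finite signed measure $\lambda$ is denoted by $\|\lambda\|$. For $\alpha\in(0,1)$ put $[g]_\alpha=\sup_{x\ne y}|g(x)-g(y)|/|x-y|^\alpha$. For probability measures with finite moments of order $\alpha$, the Kantorovich--Rubinstein theorem gives
\begin{equation}\label{KR}
W_\alpha(\mu,\mu'):=\sup_{[g]_\alpha\le1}\Bigl|\int g\,d\mu-\int g\,d\mu'\Bigr|=\min\bE|\xi-\xi'|^\alpha .
\end{equation}
The minimum is taken over all couplings $(\xi,\xi')$ of $\mu$ and $\mu'$. If $\mu,\mu'$ depend measurably on a parameter, an optimal coupling can be chosen measurably \cite[Theorem 5.10, Corollary 5.22]{V}.

Convergence to a stationary measure $\mu$ will be measured by
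$$
\Delta_k(u)=\sup\Bigl\{\Bigl|\int f(z)P_k(u,dz)-\int f\,d\mu\Bigr|:\ \sup|f|\le1,\ \operatorname{Lip}f\le1\Bigr\}.
$$

\section{Statistical problem for general kicks}\label{s3}

\subsection{Gauss null sets and log-concave measures}

A probability measure on a separable Hilbert space is called nondegenerate if no closed affine hyperplane contains its support. A Borel set is \emph{Gauss null} if it has measure zero for every nondegenerate Gauss measure \cite{Ph}. Countable unions of such sets are Gauss null.

A probability measure $\lambda$ is \emph{log-concave} \cite{Bo} if
\begin{equation}\label{BM}
\lambda(C)\ge\lambda(A)^{1-t}\lambda(B)^t
\end{equation}
for all $t\in(0,1)$ and all Borel sets $A,B,C$ with $C\supset(1-t)A+tB$. The normalized restriction of such a measure to a closed ball of positive measure is again log-concave.

A finite measure $\lambda$ is \emph{continuous along} $h$ if $\|\lambda(\cdot-sh)-\lambda\|\to0$ as $s\to0$.

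\subsection{Distribution of $\eta_k$}

We shall assume that $\ell$ satisfies one of the following two conditions.
\begin{itemize}
\item[(N1)] $\ell$ is not carried by a Gauss null set.
\item[(N2)] $\ell$ is not singular with respect to some nondegenerate log-concave measure.
\end{itemize}

Condition (N1) holds for a nondegenerate Gauss measure conditioned on any Borel set of positive measure, and for the convolution of such a measure with any law. It holds for the law of a convergent series $\sum\xi_je_j$ whose coefficients are independent and have arbitrary densities. Indeed, by Cs\"ornyei's theorem \cite{Cs}, a Gauss null set is a union of Borel sets $\cN_j$ such that $\cN_j$ is Lebesgue null on every line parallel to $e_j$. Condition (N2) includes, after centring, the measure from \cite{X} mentioned in the Introduction. Both conditions persist when $\ell$ is replaced by $p\ell+(1-p)\ell'$, where $p\in(0,1)$ and $\ell'$ is any law.

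\subsection{The main result}

\begin{theorem}\label{main}
Suppose that $\int|\eta|^2\ell(d\eta)<\infty$, that $0\in\supp\ell$, and that $\ell$ satisfies {\rm(N1)} or {\rm(N2)}. Then RDS \eqref{RDS} has a unique stationary measure $\mu$, and
\begin{equation}\label{mix}
\Delta_k(u)\to0\quad\text{as }k\to\infty,\quad\text{for every }u.
\end{equation}
If also $\int e^{\varkappa|\eta|^2}\ell(d\eta)<\infty$ for some $\varkappa>0$, then there are $C>0$ and $\gamma\in(0,1)$ such that
\begin{equation}\label{expmix}
\Delta_k(u)\le C(1+|u|)\gamma^k\quad\text{for all $u$ and }k\ge0.
\end{equation}
\end{theorem}

For a given viscosity, finitely many directions suffice.

\begin{theorem}\label{finite}
For all $p\in(0,1]$ and $M>0$ there is $N$, depending only on $S$, $p$ and $M$, with the following property. Suppose that $0\in\supp\ell$ and that $\ell\ge\lambda$, where $\lambda$ is a positive measure of mass $p$ that is continuous along $e_1,\dots,e_N$. If $\int|\eta|^2\ell(d\eta)\le M$, then the stationary measure exists, is unique, and \eqref{mix} holds. If $\int e^{|\eta|^2/M}\ell(d\eta)\le2$, then \eqref{expmix} holds.
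\end{theorem}

For instance, $\ell$ may be a law on $\Pi_NH$ whose absolutely continuous part has mass $p$.

The next theorem concerns forces that need not act on all the unstable modes. It replaces the decomposability hypothesis in the criterion of \cite{KNS1}. Here $H$ and $E$ are any separable Hilbert spaces, and (N1), (N2) refer to finite measures on $E$.

\begin{theorem}\label{degen}
Let $F:H\times E\to H$ be of class $C^1$, and let the $\eta_k$ be i.i.d.\ in $E$ with a law $\ell$ whose support $K$ is compact and contains $0$. Let $X\subset H$ be a compact set with $F(X\times K)\subset X$. Assume that
\begin{itemize}
\item[(a)] $|F(u,0)|\le q|u|$ on $X$ for some $q\in(0,1)$;
\item[(b)] the operator $D_uF(u,\eta)$ is compact for all $(u,\eta)\in X\times K$;
\item[(c)] for each $u\in X$, the restriction of $\ell$ to the Borel set
$$\Lambda_u=\{\eta\in K:\ D_\eta F(u,\eta)\text{ has dense range in }H\}$$
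satisfies {\rm(N1)} or {\rm(N2)}.
\end{itemize}
Then the chain $u_k=F(u_{k-1},\eta_k)$ on $X$ has a unique stationary measure, and \eqref{expmix} holds on $X$.
\end{theorem}

The conditions above are sufficient, and we do not claim that they are necessary for \eqref{NS}. In particular, kicks with a discrete law are not covered.

\subsection{Ergodic theorem}

All three theorems will be deduced from one criterion. Let $X\subset H$ be closed, let the $\eta_k$ be i.i.d.\ in a Polish space $K$, and let $F:X\times K\to X$ be continuous. Consider the chain $u_k=F(u_{k-1},\eta_k)$. Assume that $F$ maps the product of a bounded set and a compact set into a compact set. Assume next that, for some $q\in(0,1)$ and some Borel function $\zeta\ge0$,
\begin{equation}\label{E1}
|F(u,\eta)|\le q|u|+\zeta(\eta),\quad m:=1+\bE\zeta(\eta_1)^2<\infty,\quad \bP\{\zeta(\eta_1)<\eps\}>0\ \ \forall\eps>0.
\end{equation}
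Finally, assume that for some $\alpha\in(0,1)$, $\delta\in(0,1]$, $a>0$ and $b\ge0$,
\begin{equation}\label{E2}
W_\alpha\bigl(P_1(u,\cdot),P_1(v,\cdot)\bigr)\le e^{-a+b|u|^2}|u-v|^\alpha
\quad\text{for }u,v\in X,\ |u-v|\le\delta .
\end{equation}

\begin{theorem}\label{erg}
{\rm(i)} If $b\le a(1-q)^2/(2m)$, then the chain has a unique stationary measure and \eqref{mix} holds.

{\rm(ii)} If there is $\beta>0$ such that
\begin{equation}\label{beta}
\bE\exp\frac{2\beta\zeta(\eta_1)^2}{1-q}\le e^{a/2},\qquad b\le2\beta(1-q),
\end{equation}
then the chain has a unique stationary measure and \eqref{expmix} holds.
\end{theorem}

\section{Proof of the ergodic theorem}\label{s4}

\subsection{Recurrence}

Write $\zeta_k=\zeta(\eta_k)$. By \eqref{E1} and convexity of the square,
\begin{equation}\label{energy}
|u_k|^2\le q|u_{k-1}|^2+(1-q)^{-1}\zeta_k^2,\qquad \bE|u_k|^2\le q^k|u|^2+m(1-q)^{-2}.
\end{equation}
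Together with the compactness assumption on $F$, this shows that the laws of the $u_k$ are tight. The Krylov--Bogolyubov argument gives a stationary measure $\mu$ with a finite second moment. If \eqref{mix} holds for this $\mu$, then integrating in $u$ against any other stationary measure proves uniqueness.

Put $U(u,v)=|u|^2+|v|^2$ and $c_0=2m(1-q)^{-2}$. For any coupling of the chains issued from $u$ and $v$,
\begin{equation}\label{Lyap}
\bE U(u_k,v_k)\le qU(u,v)+c_0,\qquad k\ge1.
\end{equation}
Let $\cD=\{U\le2c_0/(1-q)\}$. Outside $\cD$, the right-hand side of \eqref{Lyap} is at most $\frac{1+q}2U(u,v)$.

Given $r>0$, choose $n\ge1$ such that $q^n|u|\le r/2$ and $q^n|v|\le r/2$ on $\cD$. For two \emph{independent} chains, \eqref{E1} gives
\begin{equation}\label{small}
\bP\{u_n,v_n\in B_r\}\ge\rho:=\bP\{\zeta_1\le(1-q)r/2\}^{2n}>0,\qquad(u,v)\in\cD .
\end{equation}
By \eqref{Lyap}, the independent pair reaches $\cD$ almost surely from any initial point. By \eqref{small} and the strong Markov property, its hitting time $T_r$ of $B_r\times B_r$ is almost surely finite.

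We also use the \emph{optimal pair}. This is the Markov chain on $X\times X$ whose transition from $(u,v)$ is a measurably chosen optimal coupling in \eqref{KR} of $P_1(u,\cdot)$ and $P_1(v,\cdot)$. Each of its components has the law of the original chain.

\subsection{Proof of (i)}

Let $u,v\in X\cap B_r$ with $2r\le\delta$, and run the optimal pair. Put $\sigma=\min\{k:|u_k-v_k|>\delta\}$ and
$$
Z_k=|u_k-v_k|^\alpha\exp\sum_{j<k}(a-b|u_j|^2),\qquad
\Gamma=\sup_{k\ge0}\Bigl(b\sum_{j<k}|u_j|^2-\frac{ak}2\Bigr).
$$
Then $|u_k-v_k|^\alpha\le Z_ke^{\Gamma}$. By \eqref{E2}, $Z_{k\wedge\sigma}$ is a nonnegative supermartingale with $Z_0\le(2r)^\alpha$. Hence
\begin{equation}\label{Doob}
\bP\{\sup_kZ_{k\wedge\sigma}>(2r)^{\alpha/2}\}\le(2r)^{\alpha/2}.
\end{equation}

The variable $\Gamma$ depends only on the first component, so its law may be computed for the original chain. Summing the first inequality in \eqref{energy} and using the bound on $b$, we find
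$$
\Gamma\le b(1-q)^{-2}\Bigl(1+\sup_{k\ge0}\sum_{j=1}^k(\zeta_j^2-m)\Bigr).
$$
The right-hand side does not depend on $u$, and is finite almost surely by the law of large numbers. So for $\eps\in(0,\delta)$ there is $\Gamma_0$, independent of $r,u,v$, with $\bP\{\Gamma>\Gamma_0\}\le\eps$.

Choose $r$ so small that $(2r)^{\alpha/2}\le\min\{\eps,\eps^\alpha e^{-\Gamma_0}\}$. By \eqref{Doob}, with probability at least $1-2\eps$ we have $|u_{k\wedge\sigma}-v_{k\wedge\sigma}|\le\eps$ for all $k$. On this event $\sigma=\infty$.

Let $\sup|f|\le1$, $\operatorname{Lip}f\le1$, and write $P_kf(u)=\int f(z)P_k(u,dz)$. We have shown that
$$
|P_kf(u)-P_kf(v)|\le5\eps\quad\text{for all $k$ and all }u,v\in X\cap B_r.
$$
For arbitrary $u,v$, apply the strong Markov property to the independent pair at the time $T_r$. This gives
$$
|P_kf(u)-P_kf(v)|\le5\eps+2\bP\{T_r>k\}.
$$
Integrating in $v$ against $\mu$, we get $\limsup_k\Delta_k(u)\le5\eps$. This proves (i).

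\subsection{Proof of (ii)}

Put
$$
d(u,v)=\min\bigl\{1,\ (|u-v|/\delta)^{\alpha/2}e^{\beta|u|^2}\bigr\}.
$$
If $d(u,v)<1$, then $|u-v|<\delta$. For the optimal pair, the Cauchy--Schwarz inequality, \eqref{E2}, \eqref{energy} and \eqref{beta} then give
$$
\bE\bigl[|u_1-v_1|^{\alpha/2}e^{\beta|u_1|^2}\bigr]
\le|u-v|^{\alpha/2}e^{-a/4+(b/2+\beta q)|u|^2}
\le e^{-a/4}|u-v|^{\alpha/2}e^{\beta|u|^2}.
$$
Thus $\bE d(u_1,v_1)\le e^{-a/4}d(u,v)$ if $d(u,v)<1$, and $\bE d(u_1,v_1)\le d(u,v)$ in all cases. Consequently
\begin{equation}\label{dn}
\bE d(u_n,v_n)\le e^{-a/4}d(u,v)\quad\text{for all $n\ge1$, if }d(u,v)<1.
\end{equation}

Fix $r$ such that $d\le1/2$ on $B_r\times B_r$, and take $n,\rho$ from \eqref{small}. Couple $P_n(u,\cdot)$ and $P_n(v,\cdot)$ by the optimal pair if $d(u,v)<1$, and independently otherwise. Choose $\theta\in(0,1]$ so small that
$$
(1+\theta c_0)\max\{e^{-a/4},\,1-\rho/2\}<1,
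$$
and set $\tilde d=\sqrt{d\,(1+\theta U)}$. By the Cauchy--Schwarz inequality and \eqref{Lyap},
$$
\bigl(\bE\tilde d(u_n,v_n)\bigr)^2\le\bE d(u_n,v_n)\,\bigl(1+\theta c_0+\theta qU(u,v)\bigr).
$$
There are three cases. If $d(u,v)<1$, we use \eqref{dn}. If $d(u,v)=1$ and $(u,v)\in\cD$, then $\bE d(u_n,v_n)\le1-\rho/2$ by \eqref{small}. If $d(u,v)=1$ and $(u,v)\notin\cD$, the last factor is at most $1+\frac{1+q}2\theta U$, and its ratio to $1+\theta U$ is bounded away from one outside $\cD$. In each case
$$
\bE\tilde d(u_n,v_n)\le\vartheta\,\tilde d(u,v)
$$
with a constant $\vartheta<1$.

Now iterate this coupling. Since $\min\{1,|u-v|\}\le\tilde d(u,v)\le1+|u|+|v|$, for $f$ as above we obtain
$$
|P_{jn}f(u')-P_{jn}f(v)|\le2\vartheta^j(1+|u'|+|v|).
$$
Integrate against $P_i(u,du')\mu(dv)$ with $0\le i<n$ and use \eqref{energy}. This yields \eqref{expmix} and completes the proof of Theorem \ref{erg}.

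\section{Translates of measures in the H\"older dual norm}\label{s5}

\subsection{Flat measures}

In this section $H$ is any separable Hilbert space. For a finite signed measure $\lambda$ put
$$
\omega_\alpha(\lambda,v)=\sup_{[g]_\alpha\le1}\Bigl|\int\bigl(g(x+v)-g(x)\bigr)\lambda(dx)\Bigr|.
$$
This quantity is a seminorm in $\lambda$. Since a translate of $g$ has the same H\"older seminorm as $g$, it is even and subadditive in $v$. Also
\begin{equation}\label{triv}
\omega_\alpha(\lambda,v)\le\|\lambda\|\,|v|^\alpha .
\end{equation}

\begin{deff}
{\rm A measure $\lambda$ is \emph{flat along} $h$ if $\omega_\alpha(\lambda,th)=o(t^\alpha)$ as $t\downarrow0$, for every $\alpha\in(0,1)$. It is \emph{flat} if this holds for all $h\in H$.}
\end{deff}

\begin{lem}\label{basic}
{\rm(i)} The directions along which $\lambda$ is flat form a closed subspace, and $t^{-\alpha}\omega_\alpha(\lambda,th)\to0$ uniformly on its compact subsets.

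{\rm(ii)} The measures flat along $h$ form a linear space that is closed in variation.

{\rm(iii)} If $\lambda\ge0$ is flat along $h$ and $f\in L_1(\lambda)$, then $f\lambda$ is flat along $h$.

{\rm(iv)} If $\lambda$ is continuous along $h$, then it is flat along $h$.
\end{lem}

\begin{proof}
Parts (i) and (ii) follow from subadditivity and \eqref{triv}. In particular, the functions $h\mapsto t^{-\alpha}\omega_\alpha(\lambda,th)$, $t>0$, are equicontinuous.

(iii) By (ii) we may assume that $f$ is Lipschitz and vanishes outside some ball $B_r$. Let $[g]_\alpha\le1$ and $g(0)=0$. Then $[gf]_\alpha\le C:=\sup|f|+r^\alpha[f]_\alpha$, and
$$
\bigl(g(x+v)-g(x)\bigr)f(x)=(gf)(x+v)-(gf)(x)-g(x+v)\bigl(f(x+v)-f(x)\bigr).
$$
For $|v|\le1$ the last term is bounded by $(r+1)^\alpha|v|\operatorname{Lip}f$. Hence $\omega_\alpha(f\lambda,th)\le C\omega_\alpha(\lambda,th)+O(t)$.

(iv) For a function $\varphi$ on $\bR$ and an interval $J=[c,c+r]$,
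\begin{equation}\label{tele}
\Bigl|\int_J\bigl(\varphi(s+t)-\varphi(s)\bigr)ds\Bigr|
=\Bigl|\int_0^t\bigl(\varphi(c+r+s)-\varphi(c+s)\bigr)ds\Bigr|\le[\varphi]_\alpha\,t\,r^\alpha .
\end{equation}
Therefore $\lambda^r=r^{-1}\int_0^r\lambda(\cdot-sh)\,ds$ satisfies $\omega_\alpha(\lambda^r,th)\le\|\lambda\|\,|h|^\alpha r^{\alpha-1}t$, and so is flat along $h$. Since $\lambda^r\to\lambda$ in variation as $r\to0$, it remains to apply (ii).
\end{proof}

\subsection{Measures vanishing on Gauss null sets}

The following lemma is the main step. From a failure of flatness we build a set that is negligible on all lines in an open set of directions.

\begin{lem}\label{gauss}
A finite positive measure $\lambda$ that vanishes on all Gauss null sets is flat.
\end{lem}

\begin{proof}
We may assume that $\lambda$ is a probability measure. Suppose that it is not flat. Then there are a unit vector $h$, numbers $\alpha\in(0,1)$ and $\eps\in(0,1/2]$, a sequence $t_n\in(0,1]$ with $t_{n+1}\le t_n/2$, and functions $g_n$ with $[g_n]_\alpha\le1$, such that
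$$
\int G_n\,d\lambda\ge2\eps,\qquad G_n(x):=t_n^{-\alpha}\bigl(g_n(x+t_nh)-g_n(x)\bigr).
$$
The functions $G_n$ are continuous, and $|G_n|\le1$. Put
$$
M_j=j^{-2}\sum_{n=1}^{j^2}G_n,\qquad \cN=\{x:\limsup_jM_j(x)>\eps\}.
$$
By Fatou's lemma, $\int\limsup_jM_j\,d\lambda\ge2\eps$, so $\lambda(\cN)>0$. We shall reach a contradiction by showing that the Borel set $\cN$ is Gauss null.

Let $e\in H$ satisfy $|e-h|^\alpha\le\eps$, so that $0<|e|\le2$. Fix $x\in H$ and put
$$
\varphi_n(s)=g_n(x+se),\qquad\psi_n(s)=t_n^{-\alpha}\bigl(\varphi_n(s+t_n)-\varphi_n(s)\bigr).
$$
Then $[\varphi_n]_\alpha\le2$, $|\psi_n|\le2$, and
\begin{equation}\label{near}
|G_n(x+se)-\psi_n(s)|\le|e-h|^\alpha\le\eps .
\end{equation}
Let $i<n$. Divide an interval $I$ of length one into equal intervals $J$ of length $r$, where $\frac12\sqrt{t_it_n}\le r\le\sqrt{t_it_n}$. The oscillation of $\psi_i$ on each $J$ is at most $4(r/t_i)^\alpha$. By \eqref{tele}, $|\int_J\psi_n\,ds|\le2t_n^{1-\alpha}r^\alpha$. Replacing $\psi_i$ on each $J$ by its value at one point, we obtain
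$$
\Bigl|\int_I\psi_i\psi_n\,ds\Bigr|\le4\Bigl(\frac{t_n}r\Bigr)^{1-\alpha}+8\Bigl(\frac r{t_i}\Bigr)^\alpha
\le16\cdot2^{-\kappa(n-i)},\qquad\kappa=\tfrac12\min\{\alpha,1-\alpha\}.
$$
It follows that
$$
\int_I\Bigl|j^{-2}\sum_{n=1}^{j^2}\psi_n\Bigr|^2ds\le Cj^{-2}.
$$
These bounds are summable in $j$, so $j^{-2}\sum_{n\le j^2}\psi_n(s)\to0$ for almost every $s\in\bR$. By \eqref{near}, the set $\{s:x+se\in\cN\}$ is Lebesgue null for every $x$.

Now let $\mathfrak g$ be a nondegenerate Gauss measure. Its Cameron--Martin space is dense in $H$, so we may take $e$ in that space. By Fubini's theorem, $\int_\bR\mathfrak g(\cN-se)\,ds=0$. Thus $\mathfrak g(\cN-se)=0$ for some $s$. The translate of $\mathfrak g$ by $se$ is equivalent to $\mathfrak g$, and hence $\mathfrak g(\cN)=0$.
\end{proof}

\subsection{Log-concave measures}

A log-concave measure may have no direction of continuity. We therefore use homotheties centred at two points of its support, and obtain a translation as their difference.

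\begin{lem}\label{logc}
A nondegenerate log-concave measure $\lambda$ is flat.
\end{lem}

\begin{proof}
The differences $y-z$ of points of $\supp\lambda$ span a dense subspace. By Lemma \ref{basic}(i), it suffices to prove flatness along one such difference. The normalized restrictions of $\lambda$ to large balls are log-concave, contain $y,z$ in their supports, and converge to $\lambda$ in variation. By Lemma \ref{basic}(ii), we may therefore assume that $\supp\lambda\subset B_r$.

Fix $\eps>0$ and $t\in(0,1)$. Let $B=y+B_\eps$ and $c_y=-\ln\lambda(B)<\infty$. For $[g]_\alpha\le1$ put $g_t(x)=g((1-t)x+ty)$. We claim that
\begin{equation}\label{homo}
\Bigl|\int g_t\,d\lambda-\int g\,d\lambda\Bigr|\le(\eps t)^\alpha+(2r)^\alpha c_y\,t .
\end{equation}
After subtracting a constant, we have $0\le g\le(2r)^\alpha$ on $B_r$, and the same bounds hold there for $g_t$. Let $A_s=\{x\in B_r:g_t(x)>s\}$. Then
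$$
(1-t)A_s+tB\subset\{g+(\eps t)^\alpha>s\}.
$$
So \eqref{BM} gives
$$
\lambda\{g+(\eps t)^\alpha>s\}\ge\lambda(A_s)e^{-c_yt}\ge\lambda(A_s)-c_yt .
$$
Integration over $0\le s\le(2r)^\alpha$ bounds $\int g_t\,d\lambda-\int g\,d\lambda$ from above as claimed. Applying this to $-g$ proves \eqref{homo}.

Let $[f]_\alpha\le1$. Apply \eqref{homo}, for $y$ and for $z$, to the function
$$
g(x)=(1-t)^\alpha f\Bigl(\frac{x-tz}{1-t}\Bigr),\qquad[g]_\alpha\le1.
$$
With $s=t/(1-t)$ we have
$$
g((1-t)x+ty)=(1-t)^\alpha f(x+s(y-z)),\qquad g((1-t)x+tz)=(1-t)^\alpha f(x).
$$
Subtracting the two estimates, we get
$$
\omega_\alpha(\lambda,s(y-z))\le2(\eps s)^\alpha+(2r)^\alpha(c_y+c_z)s .
$$
Hence $\limsup_{s\downarrow0}s^{-\alpha}\omega_\alpha(\lambda,s(y-z))\le2\eps^\alpha$, and $\eps$ is arbitrary.
\end{proof}

\subsection{The flat part of the noise}

\begin{lem}\label{part}
If a finite positive measure $\ell$ satisfies {\rm(N1)} or {\rm(N2)}, then there is a nonzero flat measure $\lambda$ with $0\le\lambda\le\ell$.
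\end{lem}

\begin{proof}
Assume (N1). The supremum of $\ell(\cN)$ over Gauss null sets is attained at some $\cN_0$, because this class is closed under countable unions. The restriction of $\ell$ to $H\setminus\cN_0$ is nonzero and vanishes on all Gauss null sets. It is flat by Lemma \ref{gauss}.

Assume (N2). Take the absolutely continuous part of $\ell$ with respect to the given log-concave measure. It is nonzero, and it is flat by Lemmas \ref{logc} and \ref{basic}(iii).
\end{proof}

\section{Check of assumption \eqref{E2}}\label{s6}

\subsection{Additive kicks}

\begin{lem}\label{onestep}
Let $p\in(0,1]$, $b>0$ and $a=-\ln(1-p/2)$. There is $N=N(S,p,b)$ with the following property. If $\ell$ has a finite second moment and $\ell\ge\lambda\ge0$, where $\lambda$ has mass $p$ and is flat along $e_1,\dots,e_N$, then RDS \eqref{RDS} satisfies \eqref{E2} with these $a,b$ and some $\alpha,\delta$.
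\end{lem}

\begin{proof}
Choose $R\ge1$ with $bR^2\ge2a$, and put $L=e^{C_0(1+R^2)}$. Then choose $\alpha\in(0,1)$, and after it $N$, so that
$$
4C_0\alpha\le b,\qquad L^\alpha\le1+p/4,\qquad\gamma_N(R+1)^\alpha\le p/8 .
$$
Let $0<t=|u-v|\le1$ and $h=(S(u)-S(v))/t$. Since the kicks are additive,
$$
W_\alpha\bigl(P_1(u,\cdot),P_1(v,\cdot)\bigr)=\omega_\alpha(\ell,th).
$$

If $|u|>R$, then \eqref{triv} and \eqref{S2} give
$$
\omega_\alpha(\ell,th)\le e^{2C_0\alpha|u|^2}t^\alpha\le e^{b|u|^2/2}t^\alpha\le e^{-a+b|u|^2}t^\alpha .
$$

If $|u|\le R$, then $|h|\le L$ and $|h-\Pi_Nh|\le\gamma_N(R+1)$. Therefore
\begin{align*}
\omega_\alpha(\ell,th)&\le\omega_\alpha(\ell-\lambda,th)+\omega_\alpha(\lambda,t(h-\Pi_Nh))+\omega_\alpha(\lambda,t\Pi_Nh)\\
&\le\bigl[(1-p)(1+p/4)+p/8\bigr]t^\alpha+\omega_\alpha(\lambda,t\Pi_Nh).
\end{align*}
The vector $\Pi_Nh$ lies in a fixed ball of the finite-dimensional space $\Pi_NH$. By Lemma \ref{basic}(i), there is $\delta\in(0,1]$ such that the last term is at most $pt^\alpha/8$ for $t\le\delta$. Since $(1-p)(1+p/4)\le1-3p/4$, the total is at most $(1-p/2)t^\alpha=e^{-a}t^\alpha$.
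\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{finite}]
Take $X=K=H$, $F(u,\eta)=S(u)+\eta$ and $\zeta(\eta)=|\eta|$. Condition \eqref{E1} follows from \eqref{S1} and $0\in\supp\ell$. By \eqref{S1} and \eqref{S3} with $v=0$, the set $S(B_R)$ is relatively compact, which gives the compactness assumption on $F$.

Given $p$ and $M$, put
$$
a=-\ln(1-p/2),\qquad b=\frac{a(1-q)^2}{2(M+1)},\qquad\beta=\frac{a(1-q)}{4M},
$$
and take $N$ from Lemma \ref{onestep}. Suppose that $\ell$ dominates a positive measure of mass $p$ that is flat along $e_1,\dots,e_N$. If $\bE|\eta_1|^2\le M$, then Theorem \ref{erg}(i) applies. If $\bE e^{|\eta_1|^2/M}\le2$, then, as $a<2$, Jensen's inequality gives
$$
\bE\exp\frac{2\beta|\eta_1|^2}{1-q}=\bE\bigl(e^{|\eta_1|^2/M}\bigr)^{a/2}\le2^{a/2}\le e^{a/2}.
$$
Also $b\le2\beta(1-q)$, so Theorem \ref{erg}(ii) applies.

By Lemma \ref{basic}(iv), this proves Theorem \ref{finite}. Under the hypotheses of Theorem \ref{main}, Lemma \ref{part} provides a measure of some mass $p>0$ that is flat along all directions. The required moment bound holds once $M$ is large enough. This proves Theorem \ref{main}.
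\end{proof}

\subsection{Degenerate forces}

\begin{proof}[Proof of Theorem \ref{degen}]
A $C^1$ map is Lipschitz on compact sets. Let $L\ge1$ be a Lipschitz constant of $F$ on $X\times K$. Then \eqref{E1} holds with $\zeta(\eta)=L|\eta|$, which is bounded. By Theorem \ref{erg}(ii), it suffices to prove \eqref{E2} with $b=0$.

Fix $u^0\in X$ and put $A(\eta)=D_uF(u^0,\eta)$, $B(\eta)=D_\eta F(u^0,\eta)$. By (c) and Lemma \ref{part}, there is a flat measure $\lambda$ of mass $p>0$, carried by $\Lambda_{u^0}$, with $0\le\lambda\le\ell$. Choose $\alpha\in(0,1)$, and then $\eps>0$, so that
\begin{equation}\label{choice}
\theta_0:=(1-p+\eps)L^\alpha+(3\eps)^\alpha<1 .
\end{equation}

The operators $A(\eta)$, $\eta\in K$, form a norm-compact set of compact operators. Hence $\|A(\eta)(I-\Pi)\|\le\eps/2$ on $K$ for some orthogonal projection $\Pi$ of finite rank. Taking a fine net in the unit ball of $\Pi H$, we find finitely many vectors $\xi_i$ with the following property: for every unit vector $\xi$ there is $i$ such that
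$$
|A(\eta)(\xi-\xi_i)|\le\eps\quad\text{for all }\eta\in K.
$$
The range of $B(\eta)$ is dense for $\eta\in\Lambda_{u^0}$, and $E$ is separable. So for each $i$ there are finitely many disjoint Borel sets $\Gamma_{ij}\subset K$ and vectors $h_{ij}\in E$ such that
$$
|A(\eta)\xi_i-B(\eta)h_{ij}|\le\eps\ \text{ on }\Gamma_{ij},\qquad\sum_j\lambda(\Gamma_{ij})\ge p-\eps .
$$

Let $u,v\in X$ be close to $u^0$. Write $v=u+t\xi$ with $|\xi|=1$, $0<t\le1$, and choose $i$ for this $\xi$. As $u,v\to u^0$, uniformly in $\eta\in K$,
$$
F(v,\eta)-F(u,\eta+th_{ij})=t\bigl(A(\eta)\xi-B(\eta)h_{ij}\bigr)+o(t).
$$
Thus the left-hand side has norm at most $3\eps t$ for $\eta\in\Gamma_{ij}$, if $u,v$ lie in a small enough neighbourhood of $u^0$.

Let $[f]_\alpha\le1$. Consider the compact set of points $\eta+sh_{ij}$, where $\eta\in K$, $s\in[0,1]$ and $i,j$ are arbitrary. On this set the function $f(F(u,\cdot))$ has H\"older seminorm at most some $C$ independent of $u$ and $f$. By McShane's theorem it extends to $E$ with the same seminorm. Split $\ell$ into the measures $\lambda|_{\Gamma_{ij}}$ and a positive remainder of mass at most $1-p+\eps$. We obtain
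$$
\Bigl|\int\bigl(f(F(v,\eta))-f(F(u,\eta))\bigr)\ell(d\eta)\Bigr|
\le\theta_0t^\alpha+C\sum_j\omega_\alpha(\lambda|_{\Gamma_{ij}},th_{ij}).
$$
The last sum is $o(t^\alpha)$ by Lemma \ref{basic}(iii). In view of \eqref{choice}, there are $\theta<1$ and a neighbourhood of $u^0$ in $X$ on which
$$
W_\alpha\bigl(P_1(u,\cdot),P_1(v,\cdot)\bigr)\le\theta|u-v|^\alpha .
$$

By \eqref{KR} and Jensen's inequality, this remains true with any $\alpha'<\alpha$ in place of $\alpha$ and $\theta^{\alpha'/\alpha}$ in place of $\theta$. Cover $X$ by finitely many such neighbourhoods. Take the least of the exponents, and let $\delta\le1$ be smaller than a Lebesgue number of the cover. This gives \eqref{E2} with $b=0$.
\end{proof}

\section{Smooth projections do not imply ergodicity}\label{s7}

It is natural to ask whether (N1) can be replaced by the condition on projections used in \cite{DF}. That condition says that the density $R_N$ of $\Pi_N\eta_1$ satisfies
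\begin{equation}\label{DFcond}
\int|R_N(x-v_1)-R_N(x-v_2)|\,dx\le c_N|v_1-v_2| .
\end{equation}
In the class of maps satisfying \eqref{S1}--\eqref{S3}, it cannot. The map constructed below is not a Navier--Stokes map.

\begin{theorem}\label{example}
There are a smooth map $S$ of a separable Hilbert space satisfying \eqref{S1}--\eqref{S3}, and a compactly supported law $\ell$ with $0\in\supp\ell$, such that every $\Pi_N\eta_1$ has a density in $C_0^\infty(\bR^N)$, while RDS \eqref{RDS} has at least two stationary measures.
\end{theorem}

\begin{proof}
Let $H=\bR\times\bR\times l_2$ with its standard basis, and write $u=(x,y,z)$. Let $\xi_0,\xi_1,\dots$ be i.i.d.\ with a smooth density $\varrho$ that is positive on $(-1,1)$ and zero elsewhere. Let $\ell$ be the law of
$$
\eta=(|z|^2,\ \xi_0,\ z),\qquad z=(2^{-j}\xi_j)_{j\ge1}.
$$
Its support is compact and contains $0$.

The characteristic function of $\xi_j^2$ is $O(|t|^{-1/2})$ by stationary phase. Hence that of $\sum_{j>n}4^{-j}\xi_j^2$ decays faster than any power, and this sum has a density $r_n\in C_0^\infty(\bR)$. The first $n+2$ coordinates of $\eta$ therefore have the density
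$$
r_n\Bigl(x-\sum_{j\le n}z_j^2\Bigr)\,\varrho(y)\prod_{j\le n}2^j\varrho(2^jz_j),
$$
which belongs to $C_0^\infty$. In particular, \eqref{DFcond} holds for every $N$.

Put $c(y)=\frac18+My^2/(1+y^2)$, with $M$ so large that $\bE[1/c(\xi_0)]\le1/2$. Choose $y_0>0$ such that $c(y)\le1/4$ for $|y|\le y_0$, and $\eps\in(0,1]$ such that $\eps\sup c\le y_0/2$. Define
$$
G(u)=x-|z|^2,\qquad\varphi(s)=\frac{\eps s}{\sqrt{\eps^2+s^2}},\qquad S(u)=\bigl(c(y)\varphi(G(u)),\,0,\,0\bigr).
$$
If $|y|>y_0$, then $|S(u)|\le y_0/2\le|u|/2$. If $|y|\le y_0$, then
$$
|S(u)|\le\tfrac14\min\{1,\ |u|+|u|^2\}\le|u|/2 .
$$
So \eqref{S1} holds. The map $S$ is bounded and $\|DS(u)\|\le C(1+|u|)$, which gives \eqref{S2}. Its range lies in the span of $e_1$, which gives \eqref{S3}.

The measure $\ell$ is carried by the hypersurface $\{G=0\}$, on which $S$ vanishes. Hence $\ell$ itself is stationary.

Now start from $u_0=(1,0,0)$, and write $G_k=G(u_k)$ and $y_k$ for the second coordinate of $u_k$. The kick does not affect the value of $G$, so that
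$$
G_{k+1}=c(y_k)\varphi(G_k)>0 .
$$
For $k\ge1$ the variable $y_k$ is distributed as $\xi_0$ and is independent of $G_k$. Since $1/\varphi(s)\le1/s+1/\eps$ for $s>0$,
$$
\bE G_{k+1}^{-1}\le\tfrac12\bigl(\bE G_k^{-1}+\eps^{-1}\bigr),\qquad k\ge1.
$$
Thus $\sup_k\bE G_k^{-1}<\infty$. The chain stays in a compact set, so the time averages of its laws have a limit point $\mu$, which is stationary. By lower semicontinuity, $\int|G|^{-1}d\mu<\infty$. Hence $\mu\{G=0\}=0$ and $\mu\ne\ell$.
\end{proof}

The law in this example lives on a smooth hypersurface, which none of its coordinate projections detects. By Theorem \ref{main}, uniqueness is restored, for this map as for the Navier--Stokes equations, as soon as the law gives positive mass to the complement of every Gauss null set.

\end{document}
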